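\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{A\arabic{ass}}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Stationary IPA Estimates for Non-Smooth G/G/1/$\infty$
Functionals: a Short Proof via a Change of Variable.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Br\'emaud and Lasgouttes for the
right and left derivatives, with respect to a service parameter, of the
mean of a non-decreasing function of the stationary workload in a
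G/G/1/$\infty$ queue. Between two arrivals, a change of the parameter only
shifts an interval of integration. One change of variable therefore
replaces both the level-crossing analysis and the approximation scheme of
the earlier proofs. The moment bound needed for dominated convergence comes
from a pointwise truncation, without Neveu's exchange formula. The moment
assumptions are unchanged, and the proof also covers the case where the
workload itself has only one-sided derivatives.
\end{abstract}

\section{Introduction.}\label{sec:intro}

Consider a single server, working at unit speed, fed by a stationary point
process $\{T_n\}_{n\in\ZZ}$ of intensity $\lambda\in(0,\infty)$. The
customer arriving at $T_n$ brings an amount of work $\sigma_n(\theta)$,
where $\theta$ ranges over a compact interval $\Theta$. Write
$\tau_n=T_{n+1}-T_n$ and $x^+=\max(x,0)$. The stationary workload obeys
Lindley's equation
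\begin{equation}\label{eq:lindley}
W_\theta(t)=\bigl(W_\theta(T_n-)+\sigma_n(\theta)-(t-T_n)\bigr)^+,
\qquad T_n\le t<T_{n+1},
\end{equation}
and the quantity to be differentiated is
\[
J(\theta)=\EE f(W_\theta(0)).
\]

Infinitesimal Perturbation Analysis (IPA) does this by differentiating
under the expectation; see the books of Ho and Cao~\cite{HC} and
Glasserman~\cite{Gla}. When $f$ has jumps, as it does for a tail
probability, the pathwise derivative misses their contribution.
Konstantopoulos and Zazanis~\cite{KZ1} obtained an estimate in this case
from the Palm inversion formula and an approximation procedure. Br\'emaud
and Lasgouttes~\cite{BL} saw that correction terms appear when the workload
has an atom at a jump of $f$, and they computed both one-sided derivatives
of $J$ by a level-crossing analysis. Konstantopoulos and Zazanis~\cite{KZ2}
then adapted their approximation scheme to this situation.

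The aim of this article is a simpler proof of the main theorem
of~\cite{BL}. It rests on the identity
\begin{equation}\label{eq:shift}
\int_0^{T}\bigl[f(w+\Delta-t)-f(w-t)\bigr]\,dt
=\int_w^{w+\Delta}\bigl[f(x)-f(x-T)\bigr]\,dx .
\end{equation}
This holds for $\Delta$ of either sign, since both sides equal
$\int_{w+\Delta-T}^{w+\Delta}f-\int_{w-T}^{w}f$. The right-hand side can be
differentiated at $\Delta=0$ from either side by inspection, and the
correction terms of~\cite{BL} are the jump of its integrand at $w$.
Integrating before differentiating is a familiar device: it underlies the
smoothed perturbation analysis of Gong and Ho~\cite{GH} and the recent
higher-order estimates of Fu~\cite{Fu}. Here the variable integrated out is
time, so the input needs no density.

Section~\ref{sec:construction} sets up the queue and records how the
workload depends on $\theta$. The theorem is stated and proved in
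Section~\ref{sec:main}. The two facts of Palm theory that we use are
recalled in the appendix.

\section{Construction of the queues.}\label{sec:construction}

The model is that of~\cite{BL}. Each arrival $T_n$ carries a mark $\xi_n$,
uniform on $[0,1]$, and $\sigma_n(\theta)=G(\xi_n,\theta)$, where
$G(\cdot,\theta)$ is the inverse distribution function of the service
times. The stationary marked process $\{(T_n,\xi_n)\}$ does not involve
$\theta$, and neither does its Palm probability $\PP^0$. We write $A(C)$
for the number of arrivals in a set $C$. No independence will be used.

\begin{ass}\label{ass:service}
The service times are such that:
\begin{enumerate}
\item $G(\xi,\cdot)$ is differentiable on $\Theta$, with Lipschitz constant
$K^\sigma(\xi)$;
\item $\lambda\EE^0\sigma_0^*<1$, where
$\sigma_n^*=\sup_{\theta\in\Theta}\sigma_n(\theta)$.
\end{enumerate}
\end{ass}

As in~\cite{BL}, the queue with service times $\sigma_n^*$ is taken in its
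stationary regime: it has a finite workload $W^*$, and arriving customers
find it empty at times $\cdots<R_0^*\le0<R_1^*<\cdots$. (For ergodic input,
the existence of this regime under \ref{ass:service}(ii) is Loynes'
theorem~\cite{Loy}.) The process $W_\theta$ is obtained by
running~\eqref{eq:lindley} from an empty system at each $R_k^*$. These
pieces fit together because \eqref{eq:lindley} is monotone in the service
times, which gives
\begin{equation}\label{eq:domi}
0\le W_\theta(t)\le W^*(t),\qquad \theta\in\Theta,\ t\in\RR.
\end{equation}

Under $\PP^0$ we have $T_0=0$, and $W_\theta(0)$ depends only on the last
$N$ customers, where
\[
N=A([R_0^*,0])\le A([R_0^*,R_1^*)).
\]
Number their Lipschitz constants backwards and add them up:
\[
K_n=K^\sigma(\xi_{1-n})\quad(n\ge1),\qquad L=K_1+\cdots+K_N .
\]

\begin{prop}\label{prop:path}
Under \ref{ass:service}, $\PP^0$-a.s., the function
$\theta\mapsto W_\theta(0)$ is $L$-Lipschitz and has at each $\theta$ a
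right derivative $D_r$ and a left derivative $D_l$.
\end{prop}

\begin{proof}
Both properties pass from a function $u$ to $u^+$, with the same Lipschitz
constant. Indeed $|a^+-b^+|\le|a-b|$, and the one-sided derivatives of
$u^+$ are those of $u$ where $u>0$, vanish where $u<0$, and are
\begin{equation}\label{eq:tie}
(u^+)'_r=\max(u'_r,0),\qquad (u^+)'_l=\min(u'_l,0)\qquad\text{where }u=0.
\end{equation}
Now start from $W_\theta(T_{1-N})=\sigma_{1-N}(\theta)$ and apply $N-1$
times the recursion
\[
W_\theta(T_{n+1})=\bigl(W_\theta(T_n)-\tau_n\bigr)^++\sigma_{n+1}(\theta).
\qedhere
\]
\end{proof}

This is the usual IPA recursion~\cite{Gla}, with ties taken into account.
At an endpoint of $\Theta$, here and below, only the derivative taken from
inside $\Theta$ is meant.

\section{The IPA estimate for non-decreasing functions.}\label{sec:main}

Let $f$ be non-decreasing and \emph{c\`adl\`ag} on $[0,\infty)$. We extend
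it by $f(x)=f(0)$ for $x<0$, so that its Stieltjes measure $\mu_f$ has no
mass on $(-\infty,0]$. The proof in~\cite{BL} uses the same normalization.
The moment conditions are also those of~\cite{BL}.

\begin{ass}\label{ass:moments}
Under $\PP^0$:
\begin{enumerate}
\item $K^\sigma(\xi_0)$ has a finite fourth moment;
\item $A([R_0^*,R_1^*))$ has a finite fourth moment;
\item $f(W^*(0))$ has a finite second moment.
\end{enumerate}
\end{ass}

Following~\cite{BL}, we read $J(\theta+h)-J(\theta)$ as the expectation of
$f(W_{\theta+h}(0))-f(W_\theta(0))$. The proof shows that this difference
is always integrable. In particular, $J$ is finite on $\Theta$ as soon as
it is finite at one point.

\begin{thm}[Br\'emaud and Lasgouttes]\label{thm:main}
Under \ref{ass:service} and \ref{ass:moments}, $J$ has the right derivative
\begin{align}
J'_r(\theta)=\lambda\EE^0 D_r\Bigl[&f(W_\theta(0))-f(W_\theta(T_1-))\notag\\
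&-\ind{D_r<0}\bigl[\mu_f(\{W_\theta(0)\})-\mu_f(\{W_\theta(T_1-)\})\bigr]\Bigr]
\label{eq:Jr}
\end{align}
and the left derivative
\begin{align}
J'_l(\theta)=\lambda\EE^0 D_l\Bigl[&f(W_\theta(0))-f(W_\theta(T_1-))\notag\\
&-\ind{D_l>0}\bigl[\mu_f(\{W_\theta(0)\})-\mu_f(\{W_\theta(T_1-)\})\bigr]\Bigr].
\label{eq:Jl}
\end{align}
\end{thm}

The statement in~\cite[Section~3]{BL} is written with the derivative
$W'_\theta(0)$. Whenever that derivative exists, $D_r=D_l=W'_\theta(0)$,
and \eqref{eq:Jr}--\eqref{eq:Jl} are exactly the formulas given there.
Example~\ref{ex:tie} below shows that it need not exist.

\begin{example}
Let $J(\theta)=\PP(W_\theta(0)\ge x)$ with $x>0$, and let the service times
increase with $\theta$, so that $D_r,D_l\ge0$. Then
\[
J'_r(\theta)=\lambda\EE^0D_r\ind{W_\theta(T_1-)<x\le W_\theta(0)},\qquad
J'_l(\theta)=\lambda\EE^0D_l\ind{W_\theta(T_1-)\le x<W_\theta(0)}.
\]
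For $x=0$ we have $J\equiv1$, while the second expression equals $\lambda$
in a D/D/1 queue with service time $\theta$. So the normalization
$\mu_f(\{0\})=0$ cannot be dropped.
\end{example}

\begin{cor}\label{cor:main}
Assume \ref{ass:service} and \ref{ass:moments}. Suppose that $D_r=D_l$
$\PP^0$-a.s., which is the case if $\PP^0(W_\theta(0)=T_1)=0$. Suppose also
that neither $W_\theta(0)$ nor $W_\theta(T_1-)$ has a $\PP^0$-atom at a
jump of $f$. Then $J$ is differentiable at $\theta$, with
\[
J'(\theta)=\lambda\EE^0W'_\theta(0)\bigl[f(W_\theta(0))-f(W_\theta(T_1-))\bigr].
\]
\end{cor}

\begin{proof}
Since $f$ has countably many jumps, the $\mu_f$ terms in \eqref{eq:Jr}
and~\eqref{eq:Jl} vanish a.s. If $\PP^0(W_\theta(0)=T_1)=0$, then by
stationarity $W_\theta(T_n)\ne\tau_n$ for all $n$, a.s. The
case~\eqref{eq:tie} then never arises, and $D_r=D_l$.
\end{proof}

Let us say what the proof of the theorem borrows and what it removes. The
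use of Palm inversion is the idea of~\cite{KZ1}, and the dominating
variable is essentially that of~\cite{BL}. Two steps are different.
First, \cite{BL} decomposes $f$ into indicators, applies Fubini's theorem,
and measures the region between two trajectories, with a separate case for
each of their relative positions and remainder terms to estimate. We
use~\eqref{eq:shift}, which has no remainder. The substitution behind it is
the classical one leading to Tak\'acs' formula (see~\cite{BB}), and its
smooth version serves in~\cite{BL} to compare the estimate with ordinary
IPA. Second, \cite{BL} bounds the Lipschitz constant through a stationary
form of Wald's identity, derived from Neveu's exchange formula. We truncate
the $n$th summand at level $n$. Holroyd, Peres and
Steif~\cite[Proposition~3]{HPS} use such a truncation for the first moment
of a randomly indexed sum.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
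Subtracting a constant, we may take $f=0$ on $(-\infty,0]$. Under $\PP^0$,
set
\[
w=W_\theta(0),\qquad \Delta=W_{\theta+h}(0)-w,\qquad g(x)=f(x)-f(x-T_1).
\]
For $0\le t<T_1$, equation~\eqref{eq:lindley} gives $f(W_\theta(t))=f(w-t)$
and $f(W_{\theta+h}(t))=f(w+\Delta-t)$. Hence, by~\eqref{eq:shift},
\begin{equation}\label{eq:Q}
Q_h:=\frac1h\int_0^{T_1}\bigl[f(W_{\theta+h}(t))-f(W_\theta(t))\bigr]\,dt
=\frac{\Delta}{h}\int_0^1 g(w+s\Delta)\,ds .
\end{equation}

\emph{Domination.} By~\eqref{eq:domi}, $0\le g\le f(W^*(0))$ between $w$
and $w+\Delta$. With Proposition~\ref{prop:path}, this gives
\[
|Q_h|\le L\,f(W^*(0)).
\]
The second factor is square integrable by \ref{ass:moments}(iii). So is the
first. Indeed, for $n\le N$, either $K_n\le N$ and $NK_n^2\le N^3$, or
$K_n>N\ge n$ and $NK_n^2\le K_n^3$. Therefore
\[
L^2\le N\sum_{n=1}^N K_n^2\le N^4+\sum_{n\ge1}K_n^3\ind{K_n>n}.
\]
The $K_n$ all have the law of $K_1$, and
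$\sum_{n\ge1}\ind{K_1>n}\le K_1$. Thus
$\EE^0L^2\le\EE^0N^4+\EE^0K_1^4$, which is finite by \ref{ass:moments}(i)
and~(ii), and $Lf(W^*(0))$ is integrable.

\emph{Passage to the limit.} The integrand defining $Q_h$ keeps a constant
sign on $[0,T_1)$. The inversion formula~\eqref{eq:inversion}, applied to
its absolute value, therefore shows that
$f(W_{\theta+h}(0))-f(W_\theta(0))$ is $\PP$-integrable. Applied to the
integrand itself, it gives
\[
\frac{J(\theta+h)-J(\theta)}{h}=\lambda\EE^0Q_h .
\]
Let $h\to0$ from one side, and let $D$ be the corresponding derivative
$D_r$ or $D_l$, so that $\Delta/h\to D$. If $D=0$, then $Q_h\to0$.
Otherwise $\Delta$ tends to $0$ with the sign of $hD$, so the last integral
in~\eqref{eq:Q} tends to $g(w)$ if $hD>0$ and to $g(w-)$ if $hD<0$. By
dominated convergence,
\begin{align*}
J'_r(\theta)&=\lambda\EE^0D_r\bigl[g(w)-\ind{D_r<0}\bigl(g(w)-g(w-)\bigr)\bigr],\\
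J'_l(\theta)&=\lambda\EE^0D_l\bigl[g(w)-\ind{D_l>0}\bigl(g(w)-g(w-)\bigr)\bigr].
\end{align*}
Finally $W_\theta(T_1-)=(w-T_1)^+$, and both $f$ and $\mu_f$ vanish on
$(-\infty,0]$. Hence
\begin{align*}
g(w)&=f(W_\theta(0))-f(W_\theta(T_1-)),\\
g(w)-g(w-)&=\mu_f(\{W_\theta(0)\})-\mu_f(\{W_\theta(T_1-)\}),
\end{align*}
and we have obtained \eqref{eq:Jr} and~\eqref{eq:Jl}.
\end{proof}

\begin{remark}
The monotonicity of $f$ served only for integrability. The same proof
applies to any \emph{c\`adl\`ag} $f$, even of unbounded variation, provided
that $\EE|f(W_\theta(0))|<\infty$ for all $\theta$ and that
$S=\sup\{|f(x)|:0\le x\le W^*(0)\}$ satisfies $\EE^0S^2<\infty$. One reads
$\mu_f(\{x\})$ as $f(x)-f(x-)$ and uses $|Q_h|\le2LS$. For bounded $f$,
second moments suffice in \ref{ass:moments}(i) and~(ii), as noted
in~\cite{BL}. Here this follows from
$L\le N^2+\sum_{n\ge1}K_n\ind{K_n>n}$.
\end{remark}

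We end with a queue for which $D_r\ne D_l$. It shows that the continuity of
$f$ alone does not make $J$ differentiable. The existence of
$W'_\theta(0)$, implicit in the corresponding corollary of~\cite{BL}, is
therefore needed in Corollary~\ref{cor:main}.

\begin{example}\label{ex:tie}
Take $\tau_n=1$, $f(x)=x^+$, $\Theta=[0.9,1.1]$ and
$\sigma_n(\theta)=\theta\eta_n$, where the $\eta_n$ are i.i.d.\ and uniform
on $\{1/2,1\}$. The variables $\sigma_n^*-\tau_n$ are i.i.d., bounded and
of negative mean. So $W^*(0)$ and $A([R_0^*,R_1^*))$ have exponential
tails, and \ref{ass:service} and \ref{ass:moments} hold.

At $\theta=1$ nobody waits, and under $\PP^0$ we have $W_1(0)=\eta_0$ and
$W_1(T_1-)=0$. A customer with $\eta_n=1$ leaves exactly when the next one
arrives. By~\eqref{eq:tie}, $D_l=\eta_0$ and $D_r=\eta_0+M$, where $M$ is
the length of the initial run of $1$'s in $\eta_{-1},\eta_{-2},\dots$
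Since $M$ has mean $1$ and is independent of $\eta_0$,
\[
J'_l(1)=\EE^0\eta_0^2=\frac58,\qquad
J'_r(1)=\EE^0\bigl[(\eta_0+M)\eta_0\bigr]=\frac{11}{8}.
\]
\end{example}

\section*{Appendix: two facts from Palm theory.}

Both facts can be found in Baccelli and Br\'emaud~\cite[Chapter~1]{BB}. Let
$\{(T_n,\xi_n)\}_{n\in\ZZ}$ be a stationary simple marked point process of
intensity $\lambda\in(0,\infty)$, numbered so that $T_0\le0<T_1$, and let
$\PP^0$ be its Palm probability.

First, under $\PP^0$, $T_0=0$ a.s.\ and the shift from one arrival to the
next preserves the probability. In particular, the marks $\xi_n$ all have
the same law.

Second, let $Z$ be a measurable process, jointly stationary with the input.
If $Z$ is non-negative, or if $Z(0)$ is $\PP$-integrable, then the
inversion formula holds:
\begin{equation}\label{eq:inversion}
\EE Z(0)=\lambda\EE^0\int_0^{T_1}Z(t)\,dt .
\end{equation}

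\end{document}
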